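\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\title{The least number of coprime multinomial coefficients of equal weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w(k)$ be the least number of proper $k$-nomial coefficients of the same weight whose greatest common divisor is $1$. Erd\H{o}s and Szekeres proved that $w(2)>2$, and Wasserman conjectured that $w(k)>k$ for all $k$. We determine the order of magnitude of $w(k)$ by proving, unconditionally, that $(k+1)/2<w(k)\leq k+1$ for every $k\geq 2$. Thus the conjecture holds up to a factor $2$, and for no $k$ can it be extended to $k+1$ coefficients. We do not decide the conjecture itself. Both bounds rest on the description of $p$-adic valuations by Landau's step function. The upper bound also needs an equidistribution theorem for the numbers $P/p^{\ell}$, where $p$ runs through the prime factors of $P$.
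\end{abstract}

\maketitle

\section{Introduction}

\subsection{Common divisors of multinomial coefficients}

Let $k\geq 2$. If $\mathbf a=(a_1,\dots,a_k)$ is a sequence of positive integers with sum $N$, we call
$$
\mathcal Q(\mathbf a):=\frac{N!}{a_1!\cdots a_k!}
$$
a \emph{proper $k$-nomial coefficient of weight $N$}. It is the index of the Young subgroup $S_{a_1}\times\dots\times S_{a_k}$ in $S_N$. We write $w(k)$ for the least integer $w$ such that, for some $N$, there are $w$ proper $k$-nomial coefficients of weight $N$ with greatest common divisor $1$.

Throughout, $\{x\}$ is the fractional part of $x$, $\|x\|$ is its distance to $\mathbb Z$, and $v_p$ is the $p$-adic valuation. The letter $p$ always denotes a prime.

\subsection{Statement of the results}

The first result on $w(k)$ is due to Erd\H{o}s and Szekeres \cite{ES}, who showed that two proper binomial coefficients of the same weight are never coprime. Since $\binom N{a_1}$ divides $\mathcal Q(\mathbf a)$, this gives $w(k)\geq 3$ for all $k$. The coefficients $6,15,20$ of weight $6$ show that $w(2)=3$.

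In 1997, Wasserman proposed the following generalization (see \cite{Bergman} and \cite[B31]{Guy}).

\begin{conj}[Wasserman]
For every $k\geq 2$, we have $w(k)>k$.
\end{conj}

The conjecture was then studied by Bergman \cite{Bergman}. He gave a quantitative form of the Erd\H{o}s--Szekeres theorem, disproved several stronger statements, and restricted the possible counterexamples for $k=3$. The sequences
$$
(157,1,1),\quad (144,12,3),\quad (53,53,53),\quad (79,79,1)
$$
show that $w(3)\leq 4$ (see \cite{Bergman}).

A weak form of the conjecture asks only that $w(k)$ tend to infinity. To our knowledge this was open, and no lower bound beyond $w(k)\geq 3$ had been published for any $k$. Our aim is to prove the following theorem.

\begin{theo}\label{main}
For every $k\geq 2$, we have
$$
\frac{k+1}{2}<w(k)\leq k+1 .
$$
\end{theo}

Each inequality follows from a more precise statement. For the first, note that $N\geq k$ for every proper $k$-nomial coefficient.

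\begin{theo}\label{lower}
Let $g$ be the greatest common divisor of $w$ proper $k$-nomial coefficients of weight $N$. Then
$$
g>(N/k)^{(k+1)/2-w}.
$$
\end{theo}

\begin{theo}\label{upper}
Let $k\geq 2$. There is a constant $C=C(k)$ such that, for all large $X$, at least $X/(\log X)^C$ integers $N\in(X/2,X]$ are the weight of $k+1$ proper $k$-nomial coefficients with the following properties.
\begin{itemize}
\item[$(i)$] Their greatest common divisor is $1$.
\item[$(ii)$] Some $k$ of them have greatest common divisor at most $(\log X)^C$.
\end{itemize}
\end{theo}

\begin{Remarks}
\leavevmode
\begin{itemize}
\item We neither prove nor disprove Wasserman's conjecture. By Theorem~\ref{main}, it is equivalent to the equality $w(k)=k+1$.
\item By Theorem~\ref{lower}, a family of at most $k/2$ coefficients has a common divisor larger than $\sqrt{N/k}$. Point $(ii)$ of Theorem~\ref{upper} shows that no lower bound by a positive power of $N$ holds for $k$ coefficients.
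\item The example of weight $159$ works because $159=3\cdot 53$ and $158=2\cdot 79$. Imitating it for general $k$ requires $k-1$ consecutive integers that are all small multiples of primes, which is a case of the prime tuples conjecture. Most of our work goes into replacing these primes by almost primes.
\end{itemize}
\end{Remarks}

\subsection{Plan of the proofs of Theorems \ref{lower} and \ref{upper}}

In Section~\ref{frac}, we prove Theorem~\ref{equi}. It shows that the numbers $P/p^\ell$ rarely satisfy an approximate linear relation modulo $1$, even when $P$ is confined to an arithmetic progression.

In Section~\ref{padic}, we translate the condition $p\nmid\mathcal Q(\mathbf a)$ into inequalities between fractional parts.

Section~\ref{secupper}, the longest, contains the proof of Theorem~\ref{upper}. Theorem~\ref{lower} follows quickly from Section~\ref{padic} and is proved in Section~\ref{seclower}.

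\section{Linear relations between fractional parts}\label{frac}

Exponential sums were used to control the prime factors of binomial coefficients by S\'ark\"ozy \cite{Sarkozy} and by Granville and Ramar\'e \cite{GR}. The idea of studying jointly the fractional parts attached to the large prime factors of an integer, by letting one factor vary, appears in work of Ford and Konyagin \cite{FK}. We need the following version of it. From now on, $L:=\log X$.

\begin{theo}\label{equi}
Fix $0<\delta\leq 1/2$, $B\geq 1$, $s\geq 1$ and $D\geq B+2s$, and let $X$ be large. Let $1\leq M\leq L^B$ and $\nu$ be coprime integers, let $X/L^B\leq Y\leq X$, and let $1\leq r\leq 1/\delta$. Let $(h_{i,\ell})$, with $1\leq i\leq r$ and $2\leq \ell\leq 1/\delta$, be a nonzero array of integers of absolute value at most $L^B$. Consider the $r$-tuples of integers $n_i\geq X^\delta$, with product $P$, such that
\begin{itemize}
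\item[$(i)$] $Y/3<P\leq Y$ and $P\equiv\nu \pmod M$;
\item[$(ii)$] $n_i^\ell\leq X/L^D$ whenever $h_{i,\ell}\neq 0$;
\item[$(iii)$] $\big\|\sum_{i,\ell}h_{i,\ell}P/n_i^\ell\big\|\leq L^{-s}$.
\end{itemize}
Their number is $\ll (Y/M)L^{1/\delta-s}$, where the constant depends only on $\delta$, $B$ and $s$.
\end{theo}

\subsection{A preparatory lemma}

\begin{lemma}\label{vdc}
Let $K\geq 1$. There is $c=c(K)>0$ with the following property. Let $U\geq 2$ and $1\leq F\leq U^K$. Let $f$ be a smooth real function on an interval $I$ of length at most $U$, such that $|f^{(\sigma)}|\asymp FU^{-\sigma}$ on $I$ for $2\leq\sigma\leq K+3$. Then, for $1/U\leq\varepsilon\leq 1/2$,
$$
\#\{u\in I\cap\mathbb Z:\|f(u)\|\leq\varepsilon\}\ll U\big(\varepsilon+F^{-1/2}+U^{-c}\big).
$$
The constant depends only on $K$ and on the constants in the hypothesis.
\end{lemma}

\begin{proof}
Put $H:=\lfloor 1/(2\varepsilon)\rfloor$ and $S_n:=\sum_{u\in I\cap\mathbb Z}e^{2\pi i nf(u)}$. The Fej\'er kernel $\sum_{|n|<H}(1-|n|/H)e^{2\pi inx}$ is nonnegative, and it is at least $4H/\pi^2$ when $\|x\|\leq\varepsilon$. The number to be estimated is therefore
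$$
\ll \varepsilon U+\max_{1\leq n<H}|S_n|.
$$

Fix $1\leq n<H$ and put $\lambda_\sigma:=nFU^{-\sigma}$. Van der Corput's derivative tests \cite[Theorems 5.9 and 5.13]{Titchmarsh} give
$$
S_n\ll U\lambda_\sigma^{1/(2^\sigma-2)}+U^{1-4/2^\sigma}\lambda_\sigma^{-1/(2^\sigma-2)}\qquad(2\leq\sigma\leq K+3).
$$
If $nF\leq U^{3/2}$, we take $\sigma=2$ and obtain $S_n\ll U^{3/4}+UF^{-1/2}$. Otherwise, since $nF\leq U^{K+1}$, there is an integer $\sigma\in[3,K+3]$ with $U^{-3/2}<\lambda_\sigma\leq U^{-1/2}$. For $\sigma\geq 3$ we have $\frac{3/2}{2^\sigma-2}\leq\frac{2}{2^{\sigma}}$, so both terms are at most $U^{1-2^{-\sigma-1}}$. The lemma follows with $c=2^{-K-4}$.
\end{proof}

\subsection{Proof of Theorem \ref{equi}}

By symmetry, we may assume that $h_{1,\ell}\neq0$ for some $\ell$. Let $\ell_0$ be the least such $\ell$. Fix $n_2,\dots,n_r$ that occur in at least one of the tuples to be counted, and put
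$$
R:=n_2\cdots n_r,\qquad T:=Y/R,\qquad U:=T/M,\qquad F:=|h_{1,\ell_0}|\,Y/T^{\ell_0}.
$$
By $(i)$, $R$ is prime to $M$, and $n_1$ lies in $(T/3,T]$ and in a single class $t_0$ modulo $M$. Since at least one value of $n_1$ is counted, we have $T\geq X^\delta$ and $(T/3)^{\ell_0}\leq X/L^D$. For large $X$, this gives
$$
U\geq X^{\delta/2}\qquad\text{and}\qquad L^{2s}\ll F\leq X\leq U^{2/\delta}.
$$

The sum in $(iii)$ equals $\phi(n_1)$, where
$$
\phi(t)=\alpha t+R\sum_{\ell\geq\ell_0}h_{1,\ell}\,t^{1-\ell}
$$
and the real number $\alpha$ does not depend on $t$. The term $\alpha t$ disappears from every derivative of order $\sigma\geq 2$. On $(T/3,T]$, the terms with $\ell>\ell_0$ contribute $O_{\sigma,\delta}(L^B/T)=o(1)$ times the term with $\ell=\ell_0$. Hence $f(u):=\phi(t_0+Mu)$ satisfies $|f^{(\sigma)}|\asymp FU^{-\sigma}$ for each fixed $\sigma\geq2$.

Lemma~\ref{vdc}, with $K=2/\delta$ and $\varepsilon=L^{-s}$, leaves $\ll UL^{-s}=YL^{-s}/(MR)$ possible values of $n_1$. Finally, the sum of $1/R$ over all $n_2,\dots,n_r\leq X$ is $\ll L^{r-1}$. This proves the theorem. \qed

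\section{A $p$-adic reformulation}\label{padic}

The step function attached by Landau \cite{Landau} to the factorial ratio $\mathcal Q$ is
$$
\Delta(x_1,\dots,x_k):=\lfloor x_1+\dots+x_k\rfloor-\sum_{i=1}^k\lfloor x_i\rfloor=\sum_{i=1}^k\{x_i\}-\{x_1+\dots+x_k\}.
$$
Its values are nonnegative integers, and Legendre's formula gives
\begin{equation}\label{val}
v_p(\mathcal Q(\mathbf a))=\sum_{\ell\geq1}\Delta(\mathbf a/p^\ell).
\end{equation}
We record two forms of Kummer's classical criterion.

\begin{lemma}\label{kummer}
Let $\mathbf a$ have sum $N$. Each of the following conditions implies $p\nmid\mathcal Q(\mathbf a)$.
\begin{itemize}
\item[$(i)$] For every $\ell\geq1$ with $p^\ell\leq N$, we have $\sum_{i=1}^{k-1}\{a_i/p^\ell\}\leq\{N/p^\ell\}$.
\item[$(ii)$] No two of the $a_i$ have a nonzero digit in the same position in base $p$.
\end{itemize}
\end{lemma}

\begin{proof}
If $p^\ell>N$, then $\Delta(\mathbf a/p^\ell)=0$. If $p^\ell\leq N$, condition $(i)$ gives $\Delta(\mathbf a/p^\ell)\leq\{a_k/p^\ell\}<1$. Condition $(ii)$ gives $\sum_{i=1}^k\{a_i/p^\ell\}<1$ for every $\ell$. In both cases all the terms of \eqref{val} vanish.
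\end{proof}

\section{Proof of Theorem \ref{upper}}\label{secupper}

We fix $k\geq2$. All constants in this section depend only on $k$. Put $J:=\{0,\dots,k-2\}$, and choose distinct primes $q_j>k$ for $j\in J$. Let $Q$ be the product of the $q_j$ and of all primes $p\leq k$.

\subsection{Reduction to two lemmas}

The first of our $k+1$ coefficients is
\begin{equation}\label{first}
\mathcal Q(1,\dots,1,N-k+1)=\prod_{j\in J}(N-j).
\end{equation}
Each prime factor of this product must be missing from one of the other $k$ coefficients. A single coefficient will avoid all the primes dividing $Q$. The remaining prime factors of $N-j$ will be avoided by one coefficient for each $j\in J$.

\begin{lemma}\label{small}
Let $e\geq k$ be an integer, and let $M:=Q^{eQ^{k-1}}$. There are an integer $\nu$ and divisors $m_j\geq 2^e$ of $M$, for $j\in J$, such that every $N\geq M$ with $N\equiv\nu\pmod M$ has the following properties.
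\begin{itemize}
\item[$(i)$] Some proper $k$-nomial coefficient of weight $N$ is prime to $Q$.
\item[$(ii)$] For each $j\in J$, the number $P_j:=(N-j)/m_j$ is an integer prime to $Q$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{large}
There is a constant $A>0$ with the following property. Let $X$ be large, and apply Lemma~\ref{small} with $e:=\lceil A\log L/\log 2\rceil$. Then there are $\gg X/(ML^{k-1})$ integers $N\in(X/2,X]$ with $N\equiv\nu\pmod M$ such that, for each $j\in J$, some proper $k$-nomial coefficient of weight $N$ is prime to $P_j$.
\end{lemma}

We first deduce Theorem~\ref{upper} from these lemmas. With this choice of $e$, there is a constant $B\geq A$ such that
\begin{equation}\label{sizes}
L^A\leq m_j\leq M\leq L^B\qquad(j\in J).
\end{equation}
Lemma~\ref{large} thus provides $\gg X/L^{B+k-1}$ weights $N$. For each of them, take the coefficient \eqref{first}, which equals $\prod_j m_jP_j$, and the $k-1$ coefficients given by Lemma~\ref{large}. The greatest common divisor of these $k$ numbers is prime to every $P_j$, so it divides $\prod_j m_j\leq L^{kB}$. All its prime factors therefore divide $Q$, and adjoining the coefficient of Lemma~\ref{small} reduces it to $1$. Theorem~\ref{upper} follows with $C=k(B+1)$.

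\subsection{Proof of Lemma \ref{small}}

Put $e_i:=eQ^{i-1}$ for $1\leq i\leq k$, so that $M=Q^{e_k}$. Put $c_i:=Q^{e_i}$ for $1\leq i\leq k-1$, and $c:=c_1+\dots+c_{k-1}<M$. By the Chinese remainder theorem, there is an integer $\rho$ with
$$
\rho\equiv 0\pmod{p^{e_k}}\quad(p\leq k),\qquad \rho\equiv j\pmod{q_j^{e_k}}\quad(j\in J).
$$
We set $\nu:=\rho+c$. Let $N\geq M$ satisfy $N\equiv\nu\pmod M$. Then $c_k:=N-c$ is positive and congruent to $\rho$ modulo $M$.

\medskip
\noindent$\bullet$ \emph{Verification of $(i)$.} Let $p\mid Q$. For $i<k$, we have $p^{e_i}\mid c_i$ and $c_i<2^{Qe_i}\leq p^{e_{i+1}}$. The nonzero digits of $c_i$ in base $p$ therefore occupy positions in $[e_i,e_{i+1})$. Those of $c_k$ can only occupy the position $0$ and positions $\geq e_k$. These ranges are disjoint, so $p\nmid\mathcal Q(c_1,\dots,c_k)$ by Lemma~\ref{kummer}$(ii)$.

\medskip
\noindent$\bullet$ \emph{Verification of $(ii)$.} For every $p\mid Q$, we have $v_p(c)=e<e_k$. If $p\leq k$, it follows that $v_p(N)=e$, and that $v_p(N-j)=v_p(j)$ for $1\leq j\leq k-2$ because $v_p(j)<k\leq e$. If $p=q_j$, it follows that $v_p(N-j)=e$ and that $v_p(N-j')=0$ for the other $j'\in J$. Hence
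$$
m_j:=\prod_{p\mid Q}p^{v_p(N-j)}
$$
does not depend on $N$, divides $M$, and is at least $q_j^e\geq 2^e$. \qed

\subsection{Proof of Lemma \ref{large}}

We use two standard results. The first is the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, in the following form.

\medskip
\noindent\textbf{(S)} \emph{There is $u=u(k)\geq1$ with the following property. Let $z\geq2$. For each $p<z$, let $\Omega_p$ be a set of at most $k-1$ classes modulo $p$, empty if $p\leq k$. In any interval of length $T\geq z^u$, the number of integers lying in none of these classes is $\asymp T\prod_{p<z}(1-|\Omega_p|/p)$.}

\medskip
The second is the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Chapter 2]{KN}, applied to the multiples of a vector. The exponential sums that occur are then geometric series.

\medskip
\noindent\textbf{(K)} \emph{Let $\theta\in\mathbb R^n$ with $1\leq n\leq d$, let $H\geq2$ and $Z\geq 1$ be integers, and let $\eta>0$. Suppose that $\|h\cdot\theta\|\geq\eta$ for all $h\in\mathbb Z^n$ with $0<\max|h_i|\leq H$. For $0<\varepsilon\leq1$, the proportion of integers $b\in[1,Z]$ such that $\{b\theta_i\}<\varepsilon$ for all $i$ is}
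$$
\varepsilon^n+O_d\Big(\frac1H+\frac{(\log H)^d}{Z\eta}\Big).
$$

We choose the constants in the following order:
$$
\delta:=\frac1{3u},\quad d:=\lceil\delta^{-2}\rceil,\quad s:=\lceil 1/\delta\rceil+k,\quad s':=s+d(ds+1),\quad A:=s'+ds+1 .
$$
We then take $B$ as in \eqref{sizes}, and put $D:=B+2s'$ and $H:=\lfloor L^{ds+1}\rfloor$.

\subsubsection{Making the $P_j$ almost prime}

We call an integer $N\in(X/2,X]$ with $N\equiv\nu\pmod M$ \emph{sifted} if, for every $j\in J$,
\begin{itemize}
\item[$(a)$] all prime factors of $P_j$ are at least $X^\delta$;
\item[$(b)$] $P_j$ is squarefree;
\item[$(c)$] no prime $p\mid P_j$ has a power $p^\ell$ with $\ell\geq2$ in $(X/L^D,X]$.
\end{itemize}
We claim that there are $\gg X/(ML^{k-1})$ sifted integers.

Write $N=\nu+Mt$. Since the $P_j$ are prime to $Q$, condition $(a)$ excludes exactly $k-1$ classes of $t$ modulo each prime $p<X^\delta$ not dividing $Q$, and nothing else. By (S) and Mertens' theorem, it holds for $\asymp X/(ML^{k-1})$ integers $N$.

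Among these, condition $(b)$ fails for $\ll\sum_{p\geq X^\delta}X/p^2\ll X^{1-\delta}$ integers.

For $(c)$, fix $j\in J$ and a prime $p\in[X^\delta,X^{1/2}]$. The condition $p\mid N-j$ confines $N$ to one class modulo $Mp$, and $X/(2Mp)\geq X^{1/3}=(X^\delta)^u$. By (S) again, $\ll X/(pML^{k-1})$ of these integers satisfy $(a)$. For each $\ell\in[2,1/\delta]$, Mertens' theorem gives
$$
\sum_{X/L^D<p^\ell\leq X}\frac1p\ll\frac{\log L}{L}=o(1).
$$
So $(c)$ removes only $o\big(X/(ML^{k-1})\big)$ integers, and the claim follows.

\subsubsection{Removing linear relations}

Let $N$ be sifted and let $j\in J$. Write $P_j=p_1\cdots p_r$ with $p_1<\dots<p_r$, so that $r\leq1/\delta$. Put
$$
\mathcal I:=\{(i,\ell):1\leq i\leq r,\ \ell\geq2,\ p_i^\ell\leq X\},\qquad\theta:=\big(P_j/p_i^\ell\big)_{(i,\ell)\in\mathcal I}.
$$
The set $\mathcal I$ has at most $d$ elements and may be empty. By $(c)$, we have $p_i^\ell\leq X/L^D$ for all $(i,\ell)\in\mathcal I$. We call $N$ \emph{regular} if, for every $j\in J$,
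\begin{align}
\|m_j\theta_{i,\ell}\|&>L^{-s}&&\text{for all }(i,\ell)\in\mathcal I,\label{R1}\\
\|h\cdot\theta\|&>L^{-s'}&&\text{for all }h\in\mathbb Z^{\mathcal I}\text{ with }0<\max|h_{i,\ell}|\leq H.\label{R2}
\end{align}

Let us count the sifted integers that are not regular. Fix $j$ and $r$. The tuple $(p_1,\dots,p_r)$ determines $N$. Its product lies in $(Y/3,Y]$, where $Y:=X/m_j$, and in a fixed invertible class modulo $M/m_j$. We may therefore apply Theorem~\ref{equi} with this modulus, for which the factor $Y/(M/m_j)$ equals $X/M$. The arrays involved have entries at most $\max(m_j,H)\leq L^B$ in absolute value.

A failure of \eqref{R1} corresponds to one of at most $d$ arrays, each with a single nonzero entry $m_j$. It occurs for $\ll(X/M)L^{1/\delta-s}$ integers $N$. A failure of \eqref{R2} corresponds to one of at most $(2H+1)^d$ arrays, so it occurs for
$$
\ll H^d(X/M)L^{1/\delta-s'}\leq(X/M)L^{1/\delta-s}
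$$
integers $N$. As $1/\delta-s\leq-k$, only $O\big(X/(ML^k)\big)$ sifted integers are not regular. Hence there are $\gg X/(ML^{k-1})$ regular integers.

\subsubsection{Construction of the coefficients}

Let $N$ be regular and let $j\in J$. We write $m:=m_j$ and $P:=P_j$, so that $N=mP+j$. We first show that there is an integer $b$ with $1\leq b\leq m/k$ and
\begin{equation}\label{box}
\{b\theta_{i,\ell}\}<L^{-s}/k\qquad\text{for all }(i,\ell)\in\mathcal I.
\end{equation}
If $\mathcal I$ is empty, we take $b=1$. Otherwise, \eqref{R2} allows us to apply (K) with $\eta=L^{-s'}$, $\varepsilon=L^{-s}/k$ and $Z=\lfloor m/k\rfloor\gg L^A$. The main term is at least $k^{-d}L^{-ds}$, while the error term is $O\big((\log L)^dL^{-ds-1}\big)$. So $b$ exists once $X$ is large.

Now consider the sequence of length $k$
$$
\mathbf a:=\big(bP,\dots,bP,\ N-(k-1)bP\big).
$$
Its terms are positive, because $(k-1)b<m$. Let $p=p_i$ be a prime factor of $P$, and let $\ell\geq1$ satisfy $p^\ell\leq N$. Since $p\mid mP$ and $0\leq j<p$, we have
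$$
\{N/p^\ell\}=\{mP/p^\ell\}+j/p^\ell\geq\{mP/p^\ell\}.
$$
If $\ell=1$, then $\{bP/p\}=0$. If $\ell\geq2$, then $(i,\ell)\in\mathcal I$, and \eqref{box} and \eqref{R1} give
$$
(k-1)\{bP/p^\ell\}<L^{-s}<\{mP/p^\ell\}\leq\{N/p^\ell\}.
$$
Thus Lemma~\ref{kummer}$(i)$ shows that $p\nmid\mathcal Q(\mathbf a)$, and $\mathcal Q(\mathbf a)$ is prime to $P_j$. This completes the proof of Lemma~\ref{large}, and with it the proof of Theorem~\ref{upper}. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

We compare the product of all the parts with a product of powers of $N,N-1,\dots,N-k+1$. Size comparisons of this kind were used for $k=3$ by Bergman \cite{Bergman}.

Let $\mathbf a^{(1)},\dots,\mathbf a^{(w)}$ be sequences of $k$ positive integers with sum $N$, and let $g$ be the greatest common divisor of the $\mathcal Q(\mathbf a^{(t)})$. We will show that
\begin{equation}\label{divides}
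\prod_{n=1}^k\binom Nn\quad\text{divides}\quad g^k\prod_{t=1}^w\prod_{i=1}^ka_i^{(t)}.
\end{equation}

Fix a prime $p$, and let $\rho_\ell$ be the least nonnegative residue of $N$ modulo $p^\ell$. By Legendre's formula, $v_p\big(\binom Nn\big)$ is the number of $\ell\geq1$ with $\{N/p^\ell\}<\{n/p^\ell\}$. Each such $\ell$ satisfies $\rho_\ell<n$. Summing over $n$, we get
\begin{equation}\label{binoms}
\sum_{n=1}^kv_p\left(\binom Nn\right)\leq\sum_{\ell\geq1}\max(k-\rho_\ell,0).
\end{equation}
The last sum is finite, since $\rho_\ell=N\geq k$ for large $\ell$.

Among the $\mathbf a^{(t)}$, choose a sequence $\mathbf a$ with $v_p(\mathcal Q(\mathbf a))=v_p(g)$. We distinguish two kinds of indices $\ell$.

\medskip
\noindent$\bullet$ \emph{Suppose that $\Delta(\mathbf a/p^\ell)\geq1$.} By \eqref{val}, there are at most $v_p(g)$ such indices. Each contributes at most $k$ to the right side of \eqref{binoms}.

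\medskip
\noindent$\bullet$ \emph{Suppose that $\Delta(\mathbf a/p^\ell)=0$.} The least nonnegative residues of $a_1,\dots,a_k$ modulo $p^\ell$ then add up to exactly $\rho_\ell$, so at most $\rho_\ell$ of them are nonzero. Hence $\max(k-\rho_\ell,0)\leq\#\{i:p^\ell\mid a_i\}$. Together, these indices contribute at most $v_p(a_1\cdots a_k)$.

\medskip
The right side of \eqref{binoms} is therefore at most $kv_p(g)+v_p(a_1\cdots a_k)$, which proves \eqref{divides}.

It remains to compare sizes. For $1\leq n\leq k$, we have $\binom Nn\geq(N/n)^n\geq(N/k)^n$, and $\binom N1>N/k$. By the inequality between the arithmetic and geometric means, $\prod_ia_i^{(t)}\leq(N/k)^k$ for each $t$. So \eqref{divides} gives
$$
(N/k)^{k(k+1)/2}<g^k(N/k)^{kw}.
$$
Taking $k$-th roots proves Theorem~\ref{lower}. In particular, $g>1$ whenever $w\leq(k+1)/2$. Together with Theorem~\ref{upper}, this proves Theorem~\ref{main}. \qed

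\end{document}
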